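\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\Om}{\Omega}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Av}{Av}

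\begin{document}

\title{On the wave operators and Levinson's theorem\\ for interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Fermi gas whose particles interact with each other and with an
impurity through finitely many orbitals, at arbitrary coupling. The wave
operators are then embeddings of II$_1$ factors. We prove that each of them is
inner on one half of the algebra of the gas, and deduce a many-body Levinson
theorem: the scattering map is a mixture of pure maps, each of these has a
winding number, and the winding numbers determine the Jones index of the wave
operators. The number of bound states comes with a correction which measures
the failure of unitarity. We also show that the two wave operators have the
same index, and that their ranges together generate the commutant of the bound
states.
\end{abstract}

\section{Introduction}

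Kellendonk and Richard \cite{KR} showed that the wave operator of a
Schr\"odinger operator on the line interpolates, up to a compact error, between
the identity and the scattering operator. They concluded that Levinson's theorem
is an index theorem. Their approach has since been carried to higher dimensions
and to lattices \cite{ACLR,AR,BS,RT}, see also the review \cite{Ri}. In these
works a single particle is scattered, and the index is a Fredholm index.

In this article we develop the theory for infinitely many interacting
particles. The system consists of a Fermi gas, with algebra of observables $A$
generated by fields $\psi(f)$, and of an impurity with $d$ states. The
interaction is any even polynomial in the observables of the impurity and in the
fields of finitely many orbitals, as in models of Anderson or Kondo type. It
need not be small, it need not conserve the number of particles, and it may be
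periodic in time. The wave operators $\Om_\pm$ are embeddings of $A$ into the
algebra $M$ of the whole system, and our starting point is the formula
\begin{equation}\label{formula}
\Om_-\big(\psi(\chi_-f)\big)+\Om_+\big(\psi(\chi_+f)\big)=\psi(f)+Kf ,
\end{equation}
where $K$ is a Hilbert--Schmidt operator and $\chi_-,\chi_+$ project onto the
incoming and the outgoing orbitals. For one particle the corresponding identity
gives $\Om_-=1+\chi_+(S-1)$ modulo compact operators, which is the shape of the
formula in \cite{KR}. We draw two consequences from \eqref{formula}.

\subsection{Levinson's theorem}

For one particle coupled to $n$ discrete levels, with $N$ bound states and no
threshold effect, Levinson's theorem for the scattering matrix $s(\lambda)$ is
\begin{equation}\label{lev1}
\tfrac{1}{2\pi i}\int\tr\big[s(\lambda)^*s'(\lambda)\big]\,\dd\lambda=n-N .
\end{equation}
For an interacting gas neither side makes sense as it stands. Scattering is
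inelastic, and the ranges $N_\pm=\Om_\pm(A)$ may differ. The scattering map $S$
is then only a completely positive map on $A$, and not an automorphism.

We work in the representation given by the trace, in which every orbital is
filled with probability $\frac12$. Like the integral in \eqref{lev1}, this state
gives the same weight to all energies. The algebras $A$ and $M$ are then II$_1$
factors, and the Jones index $[M:N_\pm]$ takes the place of the Fredholm index.
The bound states are described by the space $B\subset M$ spanned by the
eigenvectors of the dynamics. These are the bound states which survive in the
presence of the gas.

We shall see that $B$ is a direct sum of finite dimensional algebras $B_i$, and
that accordingly $S=\sum_ip_iS_i$ is a convex combination of pure maps. To each
$S_i$ we attach a winding number $w(S_i)$ and a number $\nu(S_i)\ge1$, both
defined in terms of $S_i$ alone. One has $\nu(S_i)=1$ exactly when $S_i$ is an
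automorphism. Levinson's theorem then becomes
\begin{equation}\label{lev2}
w(S_i)=\log_2(p_i\,d)-\tfrac12\log_2\dim B_i-\tfrac12\log_2\nu(S_i) ,
\end{equation}
or, as an index theorem,
\begin{equation}\label{lev3}
[M:N_\pm]=d^2\sum_ip_i\,4^{-w(S_i)} ,
\end{equation}
see Theorem~\ref{main}. For a quadratic interaction which conserves the number
of particles there is a single term, with $d=2^n$, $\dim B=4^N$ and $\nu=1$, and
\eqref{lev2} reduces to \eqref{lev1}. In Section~\ref{secwin} we compute $w$
from the norms of two Hankel operators. Section~\ref{secex} shows that $w$ can
be irrational, and that the last term of \eqref{lev2} can be present when there
is no bound state at all.

\subsection{Completeness at strong coupling}

The equality $N_\pm=M$ is known for locally interacting fermions at small
coupling, by convergent expansions \cite{BM,FMU,JOP}. For strictly local models
in discrete time there are criteria for it \cite{GKL,KM}, and finiteness of the
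index follows there from the theory of localized endomorphisms \cite{CP}. We
obtain the following statements without any expansion:
\begin{equation}\label{compl}
N_+^c=N_-^c=B,\qquad N_+\vee N_-=B^c,\qquad[M:N_+]=[M:N_-] ,
\end{equation}
where $c$ denotes the graded commutant, see Theorem~\ref{ranges}. In particular,
if one wave operator is onto, then so is the other. Under a first moment
condition on the orbitals the index is finite, and $\log\dim B$ grows at most
linearly with the coupling, see Theorem~\ref{bargmann}.

The results hold at every coupling for chiral fermions with well localized
orbitals, and for the Laplacian in dimension five or more. In dimensions three
and four we assume that there is no resonance at the threshold. The many-body
version of the half-bound state of \cite{KR} is not treated here.

\section{Scattering of fermions on an impurity}

Let $\mathfrak k$ be a separable Hilbert space, let $\h=L^2(\R,\mathfrak k)$,
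and let $h=-i\,\dd/\dd x$, so that $(e^{ith}f)(x)=f(x+t)$. Every self-adjoint
operator with absolutely continuous spectrum is a direct summand of such an $h$.
The other summand describes particles which do not interact, and adding it
amounts to extending the scattering matrix by $1$ outside the spectrum. We
denote by $\chi_\pm$ the multiplication by the indicator function of $\R_\pm$.

The fields $\psi(f)=a(f)+a^*(f)$ are real linear in $f\in\h$ and satisfy
$\psi(f)\psi(g)+\psi(g)\psi(f)=2\re\langle f,g\rangle$. Orthogonality in $\h$
will refer to $\re\langle\cdot,\cdot\rangle$. Let $A$ be the II$_1$ factor
generated by the fields in the tracial representation. For $I\subset\R$ let
$A_I$ be generated by the fields supported in $I$, and set $A_\pm=A_{\R_\pm}$.
We fix orthonormal bases $(\epsilon_j)_{j\in J_\pm}$ of $\chi_\pm\h$, and write
$J=J_+\cup J_-$ and $\psi_j=\psi(\epsilon_j)$.

The impurity is $D=M_d(\C)$, $d\ge1$, with a parity operator
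$\Pi=\Pi^*=\Pi^{-1}\in D$. For a spin one has $\Pi=1$. We set $M=D\otimes A$ and
embed $A$ into $M$ by $\psi(f)\mapsto\Pi\otimes\psi(f)$. The parity automorphism
$\theta$ of $M$ changes the sign of the fields and equals $\Ad\Pi$ on $D$. We
write $\tau$ for the trace, $\|x\|_2=\tau(x^*x)^{1/2}$, and $E_R$ for the trace
preserving conditional expectation onto a subalgebra $R$.

The free dynamics $\sigma_t$ is trivial on $D$, and
$\sigma_t(\psi(f))=\psi(e^{ith}f)$. Thus $\sigma_t(A_I)=A_{I-t}$. The
interaction $V(t)$ is an even self-adjoint element of the algebra generated by
$D$ and $\psi(f_1(t)),\dots,\psi(f_m(t))$, where the orbitals $f_l(t)$ are
orthonormal. It includes the Hamiltonian of the impurity. Both $V$ and the $f_l$
are piecewise continuous and of period $1$, the main case being that they are
constant. The dynamics is
\[
\alpha_t=\Ad(c_t)\circ\sigma_t,\qquad
\dot c_t=i\,c_t\,\sigma_t(V(t)),\qquad c_0=1 .
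\]
With $\alpha=\alpha_1$ one has $\alpha_{t+1}=\alpha\circ\alpha_t$. We put
$W_l(t)=i[V(t),\psi(f_l(t))]$ and
\[
\eta(t)=\sup_{s,l}\big\|\chi(|x|>t)f_l(s)\big\| ,\qquad
\kappa=\sup_s\|V(s)\|\int_0^\infty\eta(t)\,\dd t .
\]
\emph{Throughout the paper we assume that one of the following conditions
holds.}
\begin{itemize}
\item[(a)] $\kappa<\infty$.
\item[(b)] $V$ and the $f_l$ do not depend on time, and for some
$\beta\in(1,\frac32)$ and all $l$,
\[
\|f_l(x)\|_{\mathfrak k}+\langle x\rangle\|f_l'(x)\|_{\mathfrak k}
=O\big(\langle x\rangle^{-\beta}\big),\qquad
\int|E|^{2\beta-3}\,\dd\mu_l(E)<\infty ,
\]
where $\tau\big(W_l\,\alpha_t(W_l)\big)=\int e^{iEt}\,\dd\mu_l(E)$.
\end{itemize}

For $-\Delta$ on $\R^n$ one takes $\mathfrak k=L^2(\mathbb S^{n-1})$. An orbital
$\phi$ in the Schwartz space is represented by
\[
f(x)=\tfrac1{\sqrt{4\pi}}\int_0^\infty e^{i\lambda x}\,\lambda^{(n-2)/4}\,
\hat\phi(\sqrt\lambda\,\cdot\,)\,\dd\lambda ,
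\]
and $\|f(x)\|+\langle x\rangle\|f'(x)\|=O(\langle x\rangle^{-(n+2)/4})$. Hence
(a) holds for every $V$ if $n\ge5$. For $n=3,4$ the first part of (b) holds with
$\beta=\frac54$. The second part is our non-resonance condition. It is satisfied,
for example, if the correlation functions $\tau(W_l\,\alpha_t(W_l))$ are
integrable.

Since $V(t)$ commutes with the fields orthogonal to its orbitals, one has
\begin{equation}\label{cook}
c_T\,\psi(g)\,c_T^*-\psi(g)=\sum_l\int_0^T
\re\big\langle e^{ith}f_l(t),g\big\rangle\;\alpha_t\big(W_l(t)\big)\,\dd t .
\end{equation}
The integrand is norm integrable on $\R$ if $g$ is bounded with compact support.
Therefore the wave operators
\[
\Om_\pm(a)=\lim_{t\to\pm\infty}\alpha_t\sigma_{-t}(a)
=\lim_{t\to\pm\infty}c_t\,a\,c_t^*
\]
exist in norm on the $C^*$-algebra of the fields. They preserve the trace, so
they extend to normal embeddings of $A$ into $M$, with ranges $N_\pm$. They
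commute with $\theta$, and $\alpha\circ\Om_\pm=\Om_\pm\circ\sigma_1$. The
\emph{scattering map} is $S=\Om_+^{-1}\circ E_{N_+}\circ\Om_-$. It is unital,
completely positive and trace preserving, and it is characterized by
\[
\tau\big(a\,S(b)\big)=\tau\big(\Om_+(a)\,\Om_-(b)\big),\qquad a,b\in A .
\]
The unitaries induced by $\alpha$ and $\theta$ on $L^2(M)$ are denoted by $U$
and $\Theta$. Finally, $B$ is the set of elements of $M$ which lie in the closed
span of the eigenvectors of $U$.

\subsection{Graded commutants and dimensions}

We collect some standard facts. An element with $\theta(x)=(-1)^{|x|}x$ is called
homogeneous. Two such elements \emph{supercommute} if $xy=(-1)^{|x||y|}yx$. For
a $\theta$-invariant subalgebra $R$, we write $R^\ev$ for its even part and $R^c$
for the span of the homogeneous elements which supercommute with it.

If $R$ is generated by $D$ and by the fields of a closed real subspace of $\h$,
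then $R^c$ is generated by the fields of the orthogonal complement, and
$R^{cc}=R$. The trace factorizes, and multiplication in either order identifies
$L^2(R)\otimes L^2(R^c)$ with $L^2(M)$. The algebras $(A_\pm\vee D)^\ev$ are
factors.

The letter $F$ always denotes a finite subset of $J$ of even cardinality. The
algebra $M_F$ generated by $D$ and the $\psi_j$, $j\in F$, is a full matrix
algebra. It has the homogeneous orthonormal basis $\G_F=\{\psi_G\,v\}$, where
$\psi_G$ is the ordered product of the $\psi_j$ over $G\subset F$, and
$v/\sqrt d$ is a matrix unit in a basis which diagonalizes $\Pi$. Writing $\Av$
for the arithmetic mean, one checks on monomials that
\begin{equation}\label{twirl}
\Av_{x\in\G_F}(-1)^{|x||y|}\,xyx^*=\Av_{x\in\G_F}(-1)^{|x||y|}\,x^*yx
=E_{M_F^c}(y)
\end{equation}
for homogeneous $y\in M$.

A finite dimensional graded $C^*$-algebra is \emph{graded simple} if it is a
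matrix algebra, or a sum of two matrix algebras exchanged by $\theta$. If such an
algebra $R$ is unitally contained in a graded von Neumann algebra $P$, then
\begin{equation}\label{split}
\text{multiplication }R\otimes R^c\to P\text{ is bijective,}
\end{equation}
and every $\theta$-invariant tracial state factorizes, cf.~\cite{Wa}.

For the rest we refer to \cite{Jo,JS}. A normal module $\HH$ over a II$_1$ factor
$R$ has a dimension $\dim_R\HH$, and $[R:R_0]=\dim_{R_0}L^2(R)$ for a subfactor
$R_0$. If the dimension is finite, then $R'$ is a II$_1$ factor with trace
$\tau'$, and for projections $q\in R$ and $q'\in R'$,
\begin{equation}\label{dim}
\begin{gathered}
\dim_{R_0}\HH=[R:R_0]\dim_R\HH,\qquad\dim_Rq'\HH=\tau'(q')\dim_R\HH,\\
\dim_{qRq}q\HH=\tau(q)^{-1}\dim_R\HH .
\end{gathered}
\end{equation}
A finite index belongs to $\{4\cos^2(\pi/k):k\ge3\}\cup[4,\infty)$, and it
implies that $R_0'\cap R$ is finite dimensional.

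We let $M$ act on $L^2(M)$ from the left, and write $y^\circ\xi=\xi y$. For a von
Neumann subalgebra $R\subset M$ let $e_R$ be the projection onto $L^2(R)$. The
basic construction $\langle M,e_R\rangle$ is the commutant of $R^\circ$. It
carries a semifinite trace with $\Tr(xe_Ry)=\tau(xy)$, and the span of $Me_RM$ is
dense in $L^2(\Tr)$. If $R$ is a factor, the trace of a projection is the
dimension of its range as a right $R$-module.

\section{A formula for the wave operators}

We define $K:\h\to L^2(M)$ by \eqref{formula}, so that
$K\epsilon_j=\Om_\pm(\psi_j)-\psi_j$ for $j\in J_\pm$.

\subsection{The remainder $K$}

\begin{proposition}\label{HS}
One has $\sum_{j\in J}\|K\epsilon_j\|_2^2<\infty$.
\end{proposition}

\begin{proof}
We treat $J_+$, the case of $J_-$ being symmetric. By Fatou's lemma it suffices
to bound the sum over $g=\epsilon_j$, $j\in J_+$, of the squared $L^2$-norms of
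each integral in \eqref{cook}, uniformly in $T>0$. Put
$g_t=\chi_+e^{ith}f_l(t)$.

Under (a) one has $\|g_t\|\le\eta(t)$ and $\|W_l(t)\|\le2\|V(t)\|$. By
Minkowski's inequality the sum is at most $4\kappa^2$.

Under (b) the spectral theorem shows that the sum equals
\[
\int\Big(\Big\|\int_0^T\cos(Et)\,g_t\,\dd t\Big\|^2
+\Big\|\int_0^T\sin(Et)\,g_t\,\dd t\Big\|^2\Big)\,\dd\mu_l(E) .
\]
At a point $x>0$ the two inner integrals are $O(x^{1-\beta})$. After an
integration by parts they are also $O(|E|^{-1}x^{-\beta})$. We use the first
bound for $x<|E|^{-1}$ and the second one for $x>|E|^{-1}$. The expression in
brackets is then $O(|E|^{2\beta-3})$, uniformly in $T$.
\end{proof}

For $f\in\h$ the vectors $f_n=e^{\mp inh}f$ tend weakly to $0$ as
$n\to+\infty$, and $\|\chi_\mp f_n\|\to0$. Since $K$ is compact,
$\|\Om_\pm(\psi(f_n))-\psi(f_n)\|_2\to0$. The fields $\psi(f_n)$ asymptotically
supercommute with any polynomial. Hence, for every homogeneous $y\in M$,
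\begin{equation}\label{central}
\lim_{n\to+\infty}\big\|\Psi_n\,y-(-1)^{|y|}y\,\Psi_n\big\|_2=0,\qquad
\Psi_n:=\alpha^{\mp n}\big(\Om_\pm(\psi(f))\big) .
\end{equation}

\subsection{Implementation on half-lines}

We next turn Proposition~\ref{HS} into a statement on the algebras $A_\pm$. The
argument is in the spirit of Blattner's criterion for inner Bogoliubov
automorphisms \cite{Bl}.

\begin{lemma}\label{fock}
Let $(\ell_j)$ and $(r_j)$ be two families of anticommuting self-adjoint
unitaries on a Hilbert space, with $\ell_jr_k=r_k\ell_j$ for all $j,k$. Then the
$\ell_jr_j$ are commuting self-adjoint unitaries. If $\xi_F$ is the projection of
a vector $\xi$ onto the vectors fixed by all $\ell_jr_j$ with $j\notin F$, then
\[
\|\xi-\xi_F\|^2\le\tfrac14\sum_{j\notin F}\|\ell_j\xi-r_j\xi\|^2 .
\]
\end{lemma}

\begin{proof}
The first statement is immediate. For the commuting projections
$q_j=\frac12(1-\ell_jr_j)$ one has $1-\prod(1-q_j)\le\sum q_j$, and
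$\|q_j\xi\|=\frac12\|\ell_j\xi-r_j\xi\|$.
\end{proof}

Below, $\ell_j$ and $r_j$ are left and right multiplications by odd unitaries. If
$\xi$ is an even contraction, then so is
$\xi_F=\prod_{j\notin F}\frac12(1+\ell_jr_j)\,\xi$.

\begin{theorem}\label{inner}
Formula \eqref{formula} holds with a Hilbert--Schmidt operator $K$, and there are
even unitaries $u_\pm\in M$ such that
\[
\Om_\pm(a)=u_\pm\,a\,u_\pm^*\qquad\text{for all }a\in A_\pm .
\]
\end{theorem}

\begin{proof}
It remains to construct $u_\pm$, and by symmetry we consider $u_-$. Let $\I$ be
the space of even $x\in M$ with $\Om_-(a)x=xa$ for all $a\in A_-$. Apply
Lemma~\ref{fock} to $\xi=1\in L^2(M)$, with $\ell_j=\Om_-(\psi_j)$ and
$r_j=\psi_j^\circ$ for $j\in J_-$. By Proposition~\ref{HS}, $\xi_F\to1$.

Decompose $\xi_F=\sum_{G\subset F}x_G$ into joint eigenvectors, where
$\ell_jr_jx_G=-x_G$ exactly for $j\in G$. Let $y_G=\psi_G$ if $|G|$ is even, and
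$y_G=\psi_G\psi_k$ with a fixed $k\in J_+$ otherwise. This even unitary
anticommutes with $\psi_j$, $j\in J_-$, exactly for $j\in G$. Thus
$x_Gy_G\in\I$, and $1$ lies in the closed span of $\I M$. In particular
$q\I\ne0$ for every non-zero projection $q\in M$.

By Zorn's lemma $\I$ contains a maximal partial isometry $u$. Suppose that
$uu^*\neq1$. The space $(1-uu^*)\I$ is non-zero and contained in $\I$. By polar
decomposition it contains a partial isometry $y\ne0$. As $M$ is finite, both
$y^*y$ and $1-u^*u$ are non-zero projections. They are even and commute with
$A_-$, so they belong to the factor $(A_+\vee D)^\ev$. This factor contains a
partial isometry $v\ne0$ with $vv^*\le y^*y$ and $v^*v\le1-u^*u$. Then
$u+yv\in\I$ contradicts the maximality of $u$. Hence $u_-=u$ is unitary.
\end{proof}

In particular $E_{A_+}\big(u_+^*\,\Om_-(b)\,u_+\big)=E_{A_+}\big(S(b)\big)$ for
all $b\in A$. Up to inner automorphisms, $\Om_-$ is thus the identity on the
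incoming side and $S$ on the outgoing side.

\section{The ranges of the wave operators}

By Theorem~\ref{inner}, the algebras $X_\pm:=\Om_\pm(A_\pm)^c$ are given by
$X_\pm=u_\pm(A_\mp\vee D)u_\pm^*$. For $n\ge0$ the intertwining relation yields
\begin{equation}\label{exhaust}
\alpha^{-n}(X_+)=u_+\big(A_{(-\infty,n)}\vee D\big)u_+^*,\qquad
\alpha^{n}(X_-)=u_-\big(A_{(-n,\infty)}\vee D\big)u_-^* .
\end{equation}
Both sequences increase and generate $M$. As in the method of Enss \cite{En}, we
shall use the dynamics to extend a property from one half of the system to all of
it. Every argument has a mirror image, obtained by exchanging $+$ with $-$ and
$\alpha$ with $\alpha^{-1}$.

\subsection{Bound states}

The first step uses averaging in the basic construction, a technique due to
Christensen \cite{Ch} and Popa \cite{Po}.

\begin{lemma}\label{local}
Let $N=N_+$ or $N_-$. There are projections $r\in N'\cap M$, with $\tau(r)$
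arbitrarily close to $1$, such that $r^\circ$ has finite trace in
$\langle M,e_N\rangle$.
\end{lemma}

\begin{proof}
Take $N=N_-$. For $F\subset J_+$ let $Q_F$ be the projection onto the closed span
of $u_+M_Fu_-^*N$ in $L^2(M)$. This is a finitely generated right $N$-module, so
$Q_F\in\langle M,e_N\rangle$ and $\Tr Q_F<\infty$. For homogeneous $a\in A_-$ and
$x\in M_F$ one has
\[
(u_+au_+^*)\,u_+xu_-^*=\pm\,u_+xa\,u_-^*=\pm\,u_+xu_-^*\,\Om_-(a) .
\]
It follows that $Q_F$ commutes with $X_+$. It also follows that its range
contains $u_+M_FA_-u_-^*$, so that $Q_F\to1$ strongly as $F\uparrow J_+$.

The map $\Ad U$ preserves $\langle M,e_N\rangle$ and its trace. By the mean
ergodic theorem the Ces\`aro means of $U^{-n}Q_FU^n$ converge in $L^2(\Tr)$ to a
positive contraction. By \eqref{exhaust} the limit commutes with $M$. It is
therefore of the form $b^\circ$ with $b\in N'\cap M$ and $0\le b\le1$. Since
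$U1=1$, one has $\tau(b)=\|Q_F1\|_2^2$, which tends to $1$. The projection
$r=\chi(b>\frac12)$ satisfies $\tau(r)\ge2\tau(b)-1$ and
$\Tr r^\circ\le4\Tr(b^\circ)^2<\infty$.
\end{proof}

If $r\in N'\cap M$ is a projection with $\Tr r^\circ<\infty$, then
$x\mapsto\Tr(xr^\circ)$ is a multiple of $\tau$ on the factor $M$. Hence
\begin{equation}\label{corner}
[rMr:Nr]=\Tr(r\,r^\circ)=\tau(r)\Tr r^\circ .
\end{equation}

\begin{proposition}\label{bound}
One has $N_+^c=N_-^c=B$, and $B$ is a direct sum of matrix algebras.
\end{proposition}

\begin{proof}
Let $N=N_\pm$. By \eqref{central}, an odd element which commutes with $N$
vanishes. Thus $N'\cap M$ is the even part of $N^c$. For $r$ as in
Lemma~\ref{local}, the algebra $r(N'\cap M)r$ is finite dimensional by
\eqref{corner}. Let $q,q'$ be minimal projections in it, and let $x\neq0$ and $y$
be odd elements of $qN^cq'$. Then $xx^*\in\C q$ and $x^*y\in\C q'$, so $y$ is a
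multiple of $x$. Hence $rN^cr$ is finite dimensional. As $\tau(r)$ is arbitrarily
close to $1$, the algebra $N^c$ is a direct sum of matrix algebras. The
automorphism $\alpha$ permutes the summands, with finite orbits because it
preserves $\tau$. Therefore $N^c\subset B$.

Conversely, the eigenprojections of $U$ are limits of Ces\`aro means, so they map
$M$ into $M$. They also commute with $\Theta$. It is thus enough to consider a
homogeneous eigenvector $y\in M$. For such $y$ the norm in \eqref{central} does
not depend on $n$. So it vanishes, and $y\in N^c$.
\end{proof}

Let $z_i$ be the minimal even central projections of $B$, and set
\[
p_i=\tau(z_i),\qquad B_i=Bz_i,\qquad\ind_i^\pm=[z_iMz_i:N_\pm z_i] .
\]
Each $B_i$ is finite dimensional and graded simple, and each $z_i$ is fixed by a
power of $\alpha$. Two minimal projections $q,q'$ of $B_i^\ev$ are linked by a
homogeneous partial isometry in $B_i$. Hence $\tau(q)=\tau(q')$, and the right
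$N_\pm$-modules $L^2(M)q$ and $L^2(M)q'$ are isomorphic up to a twist by
$\theta$. They therefore have the same dimension. This dimension is finite,
because $rz_i\ne0$ for some $r$ in Lemma~\ref{local}. Together with
\eqref{corner}, this shows that $\ind_i^\pm<\infty$ and that, in
$\langle M,e_{N_\pm}\rangle$,
\begin{equation}\label{trace}
\Tr b^\circ=p_i^{-2}\,\ind_i^\pm\,\tau(b)\qquad\text{for }b\in B_i^\ev .
\end{equation}

\begin{proposition}\label{generate}
The algebra $C:=N_+\vee N_-$ is equal to $B^c$.
\end{proposition}

\begin{proof}
By Proposition~\ref{bound}, $C^c=B$ and $C\subset B^c$. We work in
$\langle M,e_C\rangle$, graded by $\Ad\Theta$. Since $\psi_j+K\epsilon_j\in C$,
the commutator $[\psi_j,e_C]$ has norm at most $2\|K\epsilon_j\|_2$ in
$L^2(\Tr)$. Apply Lemma~\ref{fock} to $\xi=e_C$ and to the left and right
multiplications by $\psi_j$, $j\in J$. We obtain even contractions $\xi_F$ which
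commute with all $\psi_j$, $j\notin F$. They converge to $e_C$ in $L^2(\Tr)$, and
hence strongly.

By \eqref{split} there is a unique expansion $\xi_F=\sum_{x\in\G_F}x\,T_x$ in
which $T_x$ has the parity of $x$ and supercommutes with $M_F$. Conjugating by
$\psi_j$ for $j\notin F$ and using uniqueness, we see that $T_x$ supercommutes
with all of $M$. Hence $T_x=b^\circ\Theta^{|b|}$ for some homogeneous $b\in M$.
Now $b^\circ\Theta^{|b|}$ commutes with $y^\circ$, for $y$ homogeneous, if and
only if $b$ supercommutes with $y$. As $T_x$ commutes with $C^\circ$, we get
$b\in B$. Then $T_x$ commutes with $y^\circ$ for every $y\in B^c$. The same holds
for $\xi_F$ and for $e_C$. Thus $y=y^\circ e_C1=e_Cy$, that is, $y\in C$.
\end{proof}

A central element of $Cz_i$ lies in $B_i^\ev$ and commutes with $B_i$. So $Cz_i$
is a factor. Put $\HH_i=L^2(Cz_i)\subset L^2(M)$. By \eqref{split},
\begin{equation}\label{copies}
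z_iL^2(M)z_i=\bigoplus_b\HH_i\,b ,\qquad\HH_i\cap L^2(B)=\C z_i ,
\end{equation}
where $b$ runs over a homogeneous orthogonal basis of $B_i$. As a $C$-bimodule,
each summand is isomorphic to $\HH_i$ with the right action twisted by
$\theta^{|b|}$.

\subsection{Equality of the two indices}

For one particle, $\Om_+$ and $\Om_-$ have the same index because they have the
same range. This is no longer true here. Instead we express both indices through
one four-point function, an averaged out-of-time-order correlator. In finite
dimension such averages are known to measure the overlap of two subalgebras, see
for instance \cite{Za}.

\begin{proposition}\label{equal}
For every $i$ one has $\ind_i^+=\ind_i^-$.
\end{proposition}

\begin{proof}
We drop the index $i$ and choose $k\ge1$ with $\alpha^k(z)=z$. The symbol
$\Av_{x\in X_\pm}$ denotes the limit, as $F\uparrow J_\mp$, of the mean over
$x\in u_\pm\G_Fu_\pm^*$.

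a) We first show that
\begin{equation}\label{mean}
\Av_{x\in X_+}\big\|E_{N_-}(zxz)\big\|_2^2=\frac{p^3}{\ind^-} .
\end{equation}
Let $T=z\,e_{N_-}z$. Then $\|E_{N_-}(zxz)\|_2^2=\Tr(TxTx^*)$. For $R\subset M$
let $P_R$ be the orthogonal projection of $L^2(\Tr)$ onto the vectors which
commute with $R$. The mean of $xTx^*$ over an orthonormal basis of a matrix
algebra $R$ is $P_RT$. The left-hand side of \eqref{mean} therefore exists and
equals $\|P_{X_+}T\|^2$.

Since $T$ commutes with $U^k$, this number equals $\|P_{\alpha^{-n}(X_+)}T\|^2$
for all $n\in k\N$. By \eqref{exhaust} it equals $\|P_MT\|^2$. The vector $P_MT$
is a bounded operator which commutes with $M$, so $P_MT=b^\circ$ with
$b\in B^\ev$. For $y$ in any $B_j^\ev$ one has
$\Tr(y^\circ b^\circ)=\Tr(y^\circ T)=\tau(zy)$. By \eqref{trace} this gives
$b=(p^2/\ind^-)\,z$. Hence $\|P_MT\|^2=\Tr(b^\circ T)=p^3/\ind^-$.

b) Let $N_-^n=\Om_-(A_{(-\infty,n)})$ and $N_+^n=\Om_+(A_{(-n,\infty)})$. These
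algebras increase to $N_-$ and $N_+$. We claim that
\[
\big\|(E_{N_-}-E_{N_-^n})(zxz)\big\|_2\longrightarrow0\qquad(n\to\infty),
\]
uniformly in $x=u_+\psi_Gv\,u_+^*$ with $G\subset J_-$. Indeed,
$zxz=g\,\Om_-(\psi_G)\,g'$ with $g=zu_+u_-^*$ and $g'=u_-v\,u_+^*z$, and there are
only finitely many $v$. Approximating first $g$ and then $g'$ in $\|\cdot\|_2$,
we may replace them by products $ay$ and $a'y'$ of homogeneous elements
$a,a'\in\Om_-(A_-)$ and $y,y'\in X_-$. Both expectations are
$\Om_-(A_-)$-linear. The norm is then at most
$\|a\|\,\|a'\|\,\|(E_{N_-}-E_{N_-^n})(yy')\|_2$, which tends to $0$ and does not
depend on $G$. With \eqref{mean} and its mirror image we conclude that
\begin{equation}\label{limits}
\lim_{n\to\infty}\ \Av_{x\in X_\pm}\big\|E_{N_\mp^n}(zxz)\big\|_2^2
=\frac{p^3}{\ind^\mp} ,
\end{equation}
provided the means exist. For $n\in k\N$ this is shown in the next step.

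c) Fix $n\in k\N$, and write $\tilde x=zxz$ and $\tilde y=\alpha^{-n}(zyz)$. For
$F\subset J_-$ and $F'\subset J_+$ set
\[
\Phi(F,F')=\Av_{x\in u_+\G_Fu_+^*}\ \ \Av_{y\in u_-\G_{F'}u_-^*}
(-1)^{|x||y|}\,\tau\big(\tilde x^*\,\tilde y\,\tilde x\,\tilde y^*\big) .
\]
The graded commutant of $\alpha^{-n}(X_-)$ is $N_-^n$. By \eqref{twirl}, the mean
over $y$ converges to $\|E_{N_-^n}(zxz)\|_2^2$ as $F'\uparrow J_+$. Similarly,
since $\tau(\tilde x^*\tilde y\tilde x\tilde y^*)=\tau(\tilde y^*x^*\tilde yx)$,
the mean over $x$ converges as $F\uparrow J_-$ to
\[
\big\|E_{\Om_+(A_+)}(\tilde y)\big\|_2^2=\big\|E_{N_+^n}(zyz)\big\|_2^2 .
\]
The two means in \eqref{limits} are thus the two iterated limits of $\Phi$. It
remains to show that $\Phi$ has a joint limit.

With the even unitary $u=c_{-n}\,\sigma_{-n}(u_-)$ one has
$\alpha^{-n}(u_-\psi_Gv\,u_-^*)=u\,\sigma_{-n}(\psi_G)\,v\,u^*$. The vectors
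$\epsilon_j$, $j\in J_-$, and $e^{-inh}\epsilon_j$, $j\in J_+$, are part of one
orthonormal basis of $\h$. Suppose that $u_+$, $u$ and $z$ are replaced by even
polynomials in $D$ and in the fields of this basis. A field which does not occur
in these polynomials cancels between $\tilde x^*$ and $\tilde x$, or between
$\tilde y$ and $\tilde y^*$, and the sign it produces is compensated by
$(-1)^{|x||y|}$. So $\Phi(F,F')$ is constant for large $F$ and $F'$. By
Kaplansky's theorem, $u_+$, $u$ and $z$ are $\|\cdot\|_2$-limits of such
polynomials of norm at most $1$. The resulting approximation of $\Phi$ is uniform
in $F$ and $F'$. Hence the joint limit exists, and \eqref{limits} gives
$\ind^+=\ind^-$.
\end{proof}

We write $\ind_i$ for the common value.

\begin{theorem}\label{ranges}
The relations \eqref{compl} hold, every $\ind_i$ is finite, and
\[
[M:N_\pm]=\sum_i\frac{\ind_i}{p_i} .
\]
\end{theorem}

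\begin{proof}
One has $[M:N_\pm]=\Tr1=\sum_i\Tr z_i^\circ$. Now use \eqref{trace} and
Propositions~\ref{bound}, \ref{generate} and~\ref{equal}.
\end{proof}

\section{Levinson's theorem as an index theorem}

We now define the invariants of the scattering map. A unital, trace preserving,
completely positive map $\Sigma$ on $A$ determines an $A$-bimodule $\HH_\Sigma$,
unique up to isomorphism, with a cyclic vector $\xi$ such that
\[
\langle\xi,a\,\xi\,b\rangle=\tau\big(a\,\Sigma(b)\big),\qquad a,b\in A .
\]
The map is \emph{pure} if $\HH_\Sigma$ is irreducible. Suppose that $\HH_\Sigma$
is a direct sum of pairwise inequivalent irreducible bimodules. The components of
$\xi$ then express $\Sigma$ as a convex combination of pure maps. We call this
the \emph{pure decomposition} of $\Sigma$.

Let $A_\pm$ act on $\HH_\Sigma$ from the left and $A_\mp$ from the right. We say
that $\Sigma$ is \emph{of finite type} if, for both signs, this action extends to
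a normal representation of finite dimension of the II$_1$ factor
\[
\CC_\pm=A_\pm\,\overline\otimes\,A_\mp^\op .
\]
We then put $\delta_\pm(\Sigma)=\dim_{\CC_\pm}\HH_\Sigma$, and define
\begin{equation}\label{defw}
w(\Sigma)=\tfrac14\log_2\frac{\delta_+(\Sigma)}{\delta_-(\Sigma)} ,\qquad
\nu(\Sigma)=\sqrt{\delta_+(\Sigma)\,\delta_-(\Sigma)} .
\end{equation}
Both numbers depend only on the isomorphism class of $\HH_\Sigma$. In particular
they do not change if $\Sigma$ is composed with inner automorphisms, which play
the role of compact perturbations. The name \emph{winding number} for $w$ is
justified in Section~\ref{secwin}.

We regard $L^2(M)$ as an $A$-bimodule through
$a\,\xi\,b=\Om_+(a)\,\xi\,\Om_-(b)$. Then $\HH_S$ is the sub-bimodule generated by
$1$.

\begin{proposition}\label{pure}
The bimodules $\HH_i$ are irreducible and pairwise inequivalent. Consequently
$\HH_S=\bigoplus_i\HH_i$, and $S$ has the pure decomposition $S=\sum_ip_iS_i$,
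where $\HH_{S_i}=\HH_i$ and
\[
\tau\big(a\,S_i(b)\big)=p_i^{-1}\,\tau\big(z_i\,\Om_+(a)\,\Om_-(b)\big) .
\]
\end{proposition}

\begin{proof}
The $\HH_i$ have finite left and right dimension, so the space of bimodule maps
$T:\HH_i\to\HH_j$ is finite dimensional. Choose $k\ge1$ such that $\alpha^k$ fixes
$z_i$ and $z_j$. The commuting isometries $\Ad U^k$ and $\Ad\Theta$ act on this
space. It is therefore spanned by homogeneous $T$ which are eigenvectors of
$\Ad U^k$. For such a $T$, the vector $Tz_i$ is zero or an eigenvector of $U^k$.
So it lies in $L^2(B)$, and by \eqref{copies} we have $Tz_i=\gamma z_j$ with
$\gamma\in\C$.

Extended by zero, $T$ is a square integrable element of
$\langle M,e_{N_-}\rangle$. Let $\Psi_n=\alpha^n(\Om_-(\psi(f)))$. The norm of
$\Psi_nT-(-1)^{|T|}T\Psi_n$ in $L^2(\Tr)$ does not depend on $n\in k\N$. It also
tends to $0$. Indeed, by density it suffices to check this for $xe_{N_-}y$ with
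$x,y$ homogeneous, and there it follows from \eqref{central}, because $\Psi_n$
commutes with $e_{N_-}$. Thus $T$ supercommutes with the left action of $N_-$. By
assumption it commutes with the left action of $N_+$.

If $T$ is odd, then $\gamma=0$. So $T$ vanishes on all products of fields
$\Om_\pm(\psi(f))$ applied to $z_i$, and $T=0$. If $T$ is even, then
$T(yz_i)=\gamma\,yz_j$ for all $y\in C$. For $i=j$ this means that $T$ is a
scalar. For $i\ne j$ we take $y=z_j$, which lies in $C=B^c$, and find $\gamma=0$.
The remaining statements follow from $1=\sum_iz_i$.
\end{proof}

\begin{proposition}\label{dims}
Every $S_i$ is of finite type, and
\[
\delta_+(S_i)=\frac{d^2p_i^2}{\dim B_i} ,\qquad
\delta_-(S_i)=\frac{\ind_i^2}{d^2p_i^2\,\dim B_i} .
\]
\end{proposition}

\begin{proof}
We drop the index $i$ from $z_i$, $p_i$ and $\ind_i$. A twist by $\theta$
preserves $A_\pm$ and does not affect the dimensions. By \eqref{copies} it is thus
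enough to show that $zL^2(M)z$ is a normal module of dimension $d^2p^2$ over
$\CC_+$, and of dimension $\ind^2/(d^2p^2)$ over $\CC_-$. We use the unitary
$\Lambda\xi=u_+^*\,\xi\,u_-$ on $L^2(M)$.

a) By Theorem~\ref{inner}, $\Lambda$ turns the action of $\CC_+$ into ordinary
multiplication by $A_+$ from the left and by $A_-$ from the right. Since
$L^2(M)=L^2(A_+)\otimes L^2(D)\otimes L^2(A_-)$, this action is normal and of
dimension $d^2$. The commutant of $\CC_+$ contains the two commuting factors
$X_+^\ev$ and $(X_-^\ev)^\circ$, on which its trace factorizes. As
$z\in X_+^\ev\cap X_-^\ev$, the projection $z\,z^\circ$ has trace $p^2$. By
\eqref{dim} its range has dimension $d^2p^2$.

b) The same unitary turns the action of $X_+\otimes X_-^\op$ into ordinary
multiplication by $A_-\vee D$ from the left and by $A_+\vee D$ from the right.
The factor $(A_-\vee D)\,\overline\otimes\,(A_+\vee D)^\op$ has an orthonormal
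basis of $d^4$ elements over $A_-\,\overline\otimes\,A_+^\op$. As in a), this
subfactor acts normally and with dimension $d^2$. Hence
$X_+\,\overline\otimes\,X_-^\op$ acts normally on $L^2(M)$, with dimension
$d^{-2}$. By \eqref{dim}, the space $zL^2(M)z$ has dimension $d^{-2}p^{-2}$ over
$zX_+z\,\overline\otimes\,(zX_-z)^\op$.

The algebra $\CC_-$ acts through the subfactor
$\Om_+(A_-)z\,\overline\otimes\,(\Om_-(A_+)z)^\op$. It remains to show that
\[
\big[zX_\pm z:\Om_\pm(A_\mp)z\big]=\ind .
\]
Multiplication identifies $L^2(zX_+z)\otimes L^2(\Om_+(A_+))$ with $L^2(zMz)$, and
under this identification $L^2(\Om_+(A_-)z)\otimes L^2(\Om_+(A_+))$ becomes
$L^2(N_+z)$. An orthonormal basis of $zX_+z$ over $\Om_+(A_-)z$, in the sense of
\cite{PP}, is therefore also one of $zMz$ over $N_+z$. So the two indices agree.
The other sign is symmetric.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(a)} or {\rm(b)}. Then the scattering map has a pure decomposition
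$S=\sum_ip_iS_i$ into maps of finite type, labelled by the graded simple summands
$B_i$ of the algebra of bound states. For every $i$,
\[
w(S_i)=\log_2(p_i\,d)-\tfrac12\log_2\dim B_i-\tfrac12\log_2\nu(S_i) ,
\]
and
\[
[M:N_+]=[M:N_-]=d^2\sum_ip_i\,4^{-w(S_i)} .
\]
The number $\nu(S_i)$ belongs to $\{4\cos^2(\pi/k):k\ge3\}\cup[4,\infty)$. It
equals $1$ if and only if $S_i$ is an automorphism.
\end{theorem}

\begin{proof}
Propositions~\ref{pure} and \ref{dims} give
\[
4^{w(S_i)}=\frac{d^2p_i^2}{\ind_i},\qquad\nu(S_i)=\frac{\ind_i}{\dim B_i} .
\]
With Theorem~\ref{ranges} this proves both formulas. By \eqref{copies},
$\nu(S_i)=[Cz_i:N_\pm z_i]$ is a Jones index, and it is both the left and the
right dimension of $\HH_i$. If it equals $1$, then $N_+z_i=N_-z_i$, and $S_i$ is
an automorphism. Conversely, the bimodule of an automorphism has dimension $1$.
\end{proof}

In particular $S$ and $d$ determine every $\dim B_i$. Since no Jones index lies
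strictly between $1$ and $2$, we also obtain a criterion for completeness.

\begin{corollary}\label{cor}
The following are equivalent: $\Om_-$ is onto; $\Om_+$ is onto; $S$ is pure and
$w(S)>\log_2d-\frac12$. In this case $S$ is an automorphism and $w(S)=\log_2d$.
\end{corollary}

\subsection{Computation of the winding number}\label{secwin}

Let $\Sigma$ be $S$ or one of the $S_i$. On $L^2(A)$ consider the two Hankel
operators
\[
H_\pm(\Sigma)=E_{A_\pm}\circ\Sigma\circ E_{A_\mp} .
\]
The operator $H_-$ records what is delayed by the scattering, and $H_+$ what is
advanced. Let $\rho_\pm(\Sigma)\in L^1(\CC_\pm)$ be the density of the normal
state $a\otimes b\mapsto\tau(a\,\Sigma(b))$. It is the kernel of $H_\pm(\Sigma)$,
and an expansion in monomials gives
\begin{equation}\label{kernel}
\|H_\pm(\Sigma)\|_\HS=\|\rho_\pm(\Sigma)\|_2\in[1,\infty] .
\end{equation}

\begin{proposition}\label{hankel}
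For $\Sigma=S_i$ one has
$\|H_\mp(\Sigma)\|_\HS^2\le\delta_\pm(\Sigma)\,\|H_\pm(\Sigma)\|_\HS^2$. If one of
the two norms is finite, then so is the other, and
\begin{equation}\label{ratio}
\Big|\,w(\Sigma)-\log_2\frac{\|H_-(\Sigma)\|_\HS}{\|H_+(\Sigma)\|_\HS}\,\Big|
\le\tfrac12\log_2\nu(\Sigma) .
\end{equation}
For an automorphism, $w(\Sigma)$ is then exactly the logarithm of this ratio.
\end{proposition}

\begin{proof}
Grade $\CC_\pm$ by $\theta\otimes\theta$, which is implemented by $\Theta$ on
$\HH_i$. The subfactors $\CC_\pm^\ev$ have index $2$ and contain $\rho_\pm$ in
their $L^1$-spaces. They commute with each other, because the signs coming from
the left and from the right action cancel. An odd unitary of $\CC_\pm$ normalizes
$\CC_\pm^\ev$ and exchanges the even and odd parts of $\HH_i$. Hence $\HH_i^\ev$
has dimension $\delta_\pm$ over $\CC_\pm^\ev$.

Realize $\HH_i^\ev$ as $q\,L^2(P)\,q'$, where $P$ is a II$_\infty$ factor,
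$\CC_+^\ev=qPq$, $\Tr q=1$ and $\Tr q'=\delta_+$. The commutant of $\CC_+^\ev$ is
$q'Pq'$, acting from the right. With respect to the normalized traces, the cyclic
unit vector $\xi$ of $\HH_\Sigma$ has density $\rho_+=\xi\xi^*$ on $\CC_+^\ev$ and
density $\rho'=\delta_+\,\xi^*\xi$ on the commutant. Thus
\[
\|\rho'\|_2^2=\delta_+\Tr(\xi^*\xi)^2=\delta_+\|\rho_+\|_2^2 .
\]
The density $\rho_-$ is the conditional expectation of $\rho'$ onto $\CC_-^\ev$,
so $\|\rho_-\|_2^2\le\delta_+\|\rho_+\|_2^2$. The other inequality is symmetric.
Since $\delta_\pm=\nu\,4^{\pm w}$, the two together give \eqref{ratio}.
\end{proof}

Under (a) the norms are always finite, see Theorem~\ref{bargmann}. Let us evaluate
them when $S(\psi(f))=\psi(sf)$ for a unitary $s=s(h)$ whose blocks
$\chi_\mp s\chi_\pm$ are Hilbert--Schmidt. The space $L^2(A)$ is the exterior
algebra over the complexification of the real Hilbert space $\h$, and $H_\mp(S)$
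is the second quantization of $\chi_\mp s\chi_\pm$. With the Wiener--Hopf operator
$T=\chi_+s\chi_+$ on $\chi_+\h$ one finds
\[
\|H_-(S)\|_\HS=\det(2-T^*T),\qquad\|H_+(S)\|_\HS=\det(2-TT^*) .
\]
The non-zero eigenvalues of $T^*T$ and $TT^*$ cancel in the ratio. Therefore
\[
w(S)=\dim\ker T-\dim\ker T^* .
\]
If $s(\lambda)-1$ is continuous in trace norm and vanishes at infinity, this is
the winding number of $\det s(\lambda)$, by the Gohberg--Krein theorem. So
\eqref{lev2} contains \eqref{lev1}.

\begin{remark}
The invariant $w$ has relatives in the theory of spin chains. For automorphisms
of finite range, the ratio in \eqref{ratio} is the overlap formula for the index
of Gross, Nesme, Vogts and Werner \cite{GNVW}. That index was extended to
automorphisms with tails in \cite{RWW}, and expressed through Jones indices in
\cite{JL}. For non-invertible symmetries, Inamura \cite{In} defines an index and a
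quantum dimension from the ratio and the product of the dimensions of two defect
Hilbert spaces, whose existence he assumes or derives for a class of matrix
product operators. Definition \eqref{defw} is a von Neumann algebraic counterpart
of his. Seifnashri and Shao \cite{SS} describe such symmetries by pure channels of
finite range. These works start from a map with given locality properties. Here
the map comes from a Hamiltonian, its finite type has to be proved, and its index
is compared with the bound states. That scattering on an impurity can fail to be
unitary on local fields is known in physics, see \cite{ML,Ue}.
\end{remark}

\subsection{A bound on the number of bound states}

The next statement is an analogue of Bargmann's inequality. Its first part bounds
the number of bound states by the advanced part of the scattering map.

\begin{theorem}\label{bargmann}
One has $\dim B\le d^2\,\|H_+(S)\|_\HS^2$. Under {\rm(a)},
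\[
\|H_+(S)\|_\HS^2\le\exp(4\cdot3^m\kappa) .
\]
In that case $B$ is finite dimensional, $[M:N_\pm]<\infty$, and all $H_\pm(S_i)$
are Hilbert--Schmidt.
\end{theorem}

\begin{proof}
By \eqref{kernel} and Proposition~\ref{hankel},
$1\le\delta_+(S_i)\|\rho_+(S_i)\|_2^2$. The densities are positive, and
$\rho_+(S)=\sum_ip_i\,\rho_+(S_i)$. Proposition~\ref{dims} now gives
\[
\dim B=\sum_i\frac{d^2p_i^2}{\delta_+(S_i)}
\le d^2\sum_i\|p_i\,\rho_+(S_i)\|_2^2\le d^2\,\|\rho_+(S)\|_2^2 .
\]

Assume (a). In this proof let $\CC_+$ act on $L^2(M)$ by ordinary multiplication.
For $\xi\in L^2(M)$ let $\tn\xi\in[0,\infty]$ be the norm of the map
$y\mapsto y\,\xi$ from $L^2(\CC_+)$ to $L^2(M)$. This norm is lower
semicontinuous, and $\tn1=1$. One has $\tn{x\xi}\le\|x\|\,\tn\xi$ for $x\in A_+$.
The same holds for homogeneous $x\in A_-\vee D$, because such an $x$ commutes with
the action up to a trace preserving automorphism of $\CC_+$.

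Expand $\sigma_t(V(t))$ in ordered products of the fields $\psi(e^{ith}f_l(t))$.
The coefficients are homogeneous elements of $D$ of norm at most $\|V(t)\|$. Split
each field into its parts in $A_-$ and $A_+$, which gives at most $3^m$ products.
Let $V'_t$ be the real part of the sum of the products without a factor from
$A_+$, and let $V''_t=\sigma_t(V(t))-V'_t$. Then $V'_t\in(A_-\vee D)^\ev$ is
self-adjoint, so its propagator preserves $\tn\cdot$. For $t>0$ we also have
\[
\tn{V''_t\xi}\le3^m\,\|V(t)\|\,\eta(t)\,\tn\xi .
\]
The Dyson expansion of $c_T^*$ around the propagator of $V'_t$ yields
$\tn{c_T^*\xi}\le e^{3^m\kappa}\tn\xi$ for $T>0$. The mirror argument yields
$\tn{\xi\,c_{-T}}\le e^{3^m\kappa}\tn\xi$.

The state of $\CC_+$ defined by the vector $\xi_T=c_T^*c_{-T}$ is therefore at most
$\exp(4\cdot3^m\kappa)$ times the trace. For $a\in A_+$ and $b\in A_-$ one has
$\langle\xi_T,a\,\xi_T\,b\rangle\to\tau(a\,S(b))$ as $T\to\infty$. Hence
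$\|\rho_+(S)\|_2^2\le\|\rho_+(S)\|\le\exp(4\cdot3^m\kappa)$. The last assertions
follow from Theorem~\ref{ranges} and Proposition~\ref{hankel}.
\end{proof}

\section{Two examples}\label{secex}

Let $\phi_1,\dots,\phi_m$ be orthonormal and supported in $(-1,0)$. Let $g=e^{iH}$,
where $H$ is an even self-adjoint element of the algebra generated by $D$ and the
$\psi(\phi_l)$. Put $V(t)=\sigma_{-t}(H)$ for $0\le t<1$, and extend it
periodically. Then (a) holds, and for $n\ge1$,
\[
c_n=g\,\sigma_1(g)\cdots\sigma_{n-1}(g),\qquad
c_{-n}=\sigma_{-1}(g^*)\cdots\sigma_{-n}(g^*) .
\]
One can take $u_\pm=1$, so that $B\subset X_+\cap X_-=D$. In both examples
$\Pi=1$.

\subsection{An irrational winding number}

Take $d=3$ and $m=5$. The even part of the algebra of the five fields is
$M_4(\C)$. Write $\C^4=\C^3\oplus\C$, and let $q$ be the projection onto the last
summand. Let $g\in D\otimes M_4(\C)$ be the flip on $\C^3\otimes\C^3$ and the
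identity on $\C^3\otimes\C$. For $x\in D$ one finds by induction
\[
c_n^*\,x\,c_n=a_n+q\,\sigma_1(q)\cdots\sigma_{n-1}(q)\,x,\qquad a_n\in A_{(-n,0)} .
\]
Since $\Om_+(a_n)=c_na_nc_n^*$, we get $\|x-\Om_+(a_n)\|_2=2^{-n}\|x\|_2$. So $N_+$
contains $X_-=A_+\vee D$, and $N_+=M$ by \eqref{exhaust}. By Corollary~\ref{cor},
$S$ is an automorphism with
\[
w(S)=\log_23 .
\]

\subsection{A correction term without bound states}

Take $d=2$, $m=2$ and $q=\frac12\big(1+i\psi(\phi_1)\psi(\phi_2)\big)$. Let
\[
g=(1-q)\,g_0+q\,g_0Z,\qquad
g_0=\tfrac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right),\quad
Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right) .
\]
The spin is thus rotated according to the occupation of the passing orbital.
Controlled rotations of this kind are a familiar source of non-invertible
symmetries of spin chains, see for instance \cite{SS}.

If $b\in B$, then $\alpha(b)=gbg^*$ lies in $D$, which forces $b$ to commute with
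$Z$. The same applies to $\alpha(b)=g_0bg_0$. Hence $B=\C$, and $S$ is pure.

The unitary $c_{-n}$ is a $U(2)$-valued function of commuting projections of $A$.
Therefore $E_A(c_{-n}^*xc_{-n})=\tau(x)$ for $x\in D$, and in the limit
$E_{N_-}(x)=\tau(x)$. Formula \eqref{mean} gives
$[M:N_-]^{-1}=\Av_v|\tau(v)|^2=\frac14$. So
\[
\nu(S)=4,\qquad w(S)=0\neq\log_2d .
\]
There is no bound state, yet $N_+\ne N_-$, and the last term of \eqref{lev2}
cannot be omitted.

\begin{remark}
Both examples are periodic in time. We do not know whether $\nu(S_i)>1$ can occur
for an interaction which does not depend on time. By Theorem~\ref{main}, a negative
answer would mean that such a system is asymptotically complete, at any coupling,
as soon as it has no bound state.
\end{remark}

\end{document}
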